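\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bF}{\overline{\mathcal{F}}}
\newcommand{\1}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{{\rm d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The fluid-solid transition in Gross-Pitaevskii theory]{A short proof of the fluid-solid transition for the Gross-Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lewin and Nam showed that, for a superstable interaction whose Fourier transform changes sign, the constant solution of the Gross-Pitaevskii equation is a ground state exactly up to a finite positive density, beyond which all ground states oscillate everywhere. We give a short self-contained proof, in which the critical density is the best constant in a functional inequality. It needs neither Ruelle-type bounds nor the duality theory of the thermodynamic limit. The oscillation estimate improves by a factor $4$. The explicit lower bound on the critical density improves by a factor $2$, but for sign-changing potentials we only obtain it with a cutoff, which the original derivation also requires.
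\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the Gross-Pitaevskii equation
\begin{equation}\label{eq:GP}
\big(-\Delta+w*|u|^2\big)u=\mu\,u,\qquad u:\R^d\to\C,
\end{equation}
with a chemical potential $\mu>0$ and an integrable interaction $w$ of positive integral. The constant
$$u_{\rm cnst}:=\left(\frac{\mu}{\int_{\R^d}w}\right)^{\frac12}$$
is always a solution, and it represents a fluid. One wants to know for which $\mu$ it is an \emph{infinite ground state}, meaning that no modification in a bounded region lowers its energy, and how ground states behave for the other values of $\mu$.

\subsubsection*{\textbf{Earlier work}}
The prediction that the fluid gives way to a modulated state at high density goes back to Gross~\cite{Gross} and to Kirzhnits and Nepomnyashchii~\cite{KN}. Aftalion, Blanc and Jerrard~\cite{ABJ} treated the step potential in a periodic box, at small and large coupling. Lewin~\cite{Lewin} discussed the one-dimensional case. The general result is due to Lewin and Nam~\cite[Thm.~2.15]{LN}. For any superstable $w$ there is a single critical value $\mu_c>0$, which is finite precisely when $\widehat w$ takes a negative value. Below $\mu_c$, ground states are nearly constant on large balls in almost every direction. Above $\mu_c$, they oscillate in every large ball.

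We know of no other proof of this theorem. The one in~\cite{LN} rests on a general theory built in that article: universal local bounds inspired by Ruelle~\cite{Ruelle70}, the thermodynamic limit for Dirichlet and Neumann conditions, Legendre duality, and strict concavity of the free energy. That theory has other consequences, such as the existence of ground states for all $\mu$, which we do not revisit.

\subsubsection*{\textbf{Main contributions}}
We prove the transition without this theory, by means of three observations.

First, no \emph{universal} bound is needed. It is enough that each ground state be bounded by its own constant, and this follows in a few lines from Kato's inequality.

Second, the critical density is the largest $\rho$ for which
\begin{equation}\label{eq:intro}
\int|\nabla v|^2+\frac\rho2\iint\big(v(x)^2-1\big)\big(v(y)^2-1\big)w(x-y)\,\rd x\,\rd y\geq0
\end{equation}
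whenever $v-1$ has compact support. Indeed, a function violating~\eqref{eq:intro} can be repeated periodically, which lowers the energy per unit volume. The left side is affine in $\rho$, so there is only one transition.

Third, all the information needed on a ground state $u$ comes from using $\sqrt t\,u$ as a trial state at a nearby chemical potential.

We estimate the best constant in~\eqref{eq:intro} by truncating $v$ at a single height. The result covers every case in which the derivation of the explicit lower bound in~\cite{LN} applies, but not every case in which that bound is stated. This is the only point where we prove less than the printed theorem, and it is explained in Remark~\ref{rmk:cutoff}.

Several ingredients are borrowed. From~\cite{LN} we take the comparison of a ground state with a glued competitor, the use of the disjoint supports of $(v^2-1)_\pm$ in Section~\ref{sec:lower}, and the averaging over directions and the variance computation in Section~\ref{sec:end}. Separating boxes by corridors is a classical device~\cite{Fisher,Ruelle}. Monotonicity in the coupling constant and the Fourier criterion are familiar from classical mean-field theory, where an entropy replaces the kinetic energy~\cite{GP,CP}.

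\section{Main results}

\subsection{Definition of infinite ground states}
The setting is that of~\cite{LN}. We write $B_r:=B(0,r)$ and $\delta_r:=|B_r|^{-1}\1_{B_r}$ for $r>0$, while $\delta_0$ is the Dirac mass.

\begin{assumption}[Interaction]\label{ass:w}
The potential $w\in\R_+\delta_0+L^1(\R^d)$ is real and even, and $w=\eps\,\delta_r*\delta_r+w_2$ for some $\eps>0$ and $r\geq0$, where
$$\iint m(x)m(y)w_2(x-y)\,\rd x\,\rd y\geq0\qquad\text{for all }0\leq m\in L^2(\R^d).$$
For some $s>d$ and some positive $\kappa\geq2r$, we have $w_2(x)\geq-\kappa(1+|x|^s)^{-1}$ everywhere and $w_2(x)\leq\kappa|x|^{-s}$ for $|x|\geq\kappa$.
\end{assumption}

With $\widehat{\;\cdot\;}$ the unitary Fourier transform, we set
$$\boxed{a:=\int w,\qquad A:=\int|w|,\qquad W(k):=(2\pi)^{\frac d2}\widehat w(k).}$$
The function $W$ is real, even and continuous, with $W(0)=a$ and $|W|\leq A$. For real $g,h$ let
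$$D(g,h):=\iint g(x)h(y)w(x-y)\,\rd x\,\rd y,\qquad D(g):=D(g,g).$$
Then $|D(g,h)|\leq A\|g\|_1\|h\|_\infty$, and $D(g)=\int W|\widehat g|^2$ for $g\in L^2$. Assumption~\ref{ass:w} gives
\begin{equation}\label{eq:stable}
D(m)\geq\eps\|\delta_r*m\|_2^2\qquad\text{for }0\leq m\in L^2.
\end{equation}
The letter $Q$ denotes a translate of a cube $C_L:=(-L/2,L/2)^d$. Error terms $o(|Q|)$ refer to $L\to\infty$ and are uniform in the position of $Q$. For bounded $g,h$, dominated convergence gives
\begin{equation}\label{eq:boundary}
|D(g\1_Q,h\1_{Q^c})|\leq\|g\|_\infty\|h\|_\infty\int|w(z)|\,|Q\setminus(Q+z)|\,\rd z=o(|Q|).
\end{equation}
In particular, taking $m=\1_Q$ in~\eqref{eq:stable} shows that $\eps\leq a\leq A$.

The free energy in a domain $\Omega$ is
$$\cF_{\mu,\Omega}(u):=\int_\Omega|\nabla u|^2+\frac12D(|u|^2\1_\Omega)-\mu\int_\Omega|u|^2,$$
and $\cF_\mu:=\cF_{\mu,\R^d}$. Let $H^1_{\rm unif}$ be the space of $u:\R^d\to\C$ such that $\sup_z\|u\|_{H^1(B(z,1))}<\infty$. We call $u\in H^1_{\rm unif}$ \emph{admissible} if
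$$\iint_{B_R\times B_R}|u(x)|^2|u(y)|^2w_+(x-y)\,\rd x\,\rd y<\infty\qquad\text{for all }R.$$

\begin{definition}[Infinite ground state]
An admissible $u$ is an \emph{infinite ground state} of chemical potential $\mu>0$ if
\begin{multline*}
\cF_\mu(v\,|\,u):=\int\big(|\nabla v|^2-|\nabla u|^2\big)-\mu\int\big(|v|^2-|u|^2\big)\\
+\frac12\iint\big(|v(x)|^2|v(y)|^2-|u(x)|^2|u(y)|^2\big)w(x-y)\,\rd x\,\rd y\geq0
\end{multline*}
for every admissible $v$ which equals $u$ outside a bounded set.
\end{definition}

\subsection{Phase transition}
The free energy and the energy per unit volume are
$$f(\mu):=\liminf_{L\to\infty}\inf_{\varphi\in H^1_0(C_L)}\frac{\cF_\mu(\varphi)}{L^d},\qquad
e(\rho):=\liminf_{L\to\infty}\inf_{\substack{\varphi\in H^1_0(C_L)\\ \int|\varphi|^2=\rho L^d}}\frac{\cF_0(\varphi)}{L^d}.$$
These are the functions of~\cite{LN}. They are true limits, independent of the shape of the domain and of the boundary condition, but we shall not need this.

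By~\eqref{eq:stable} and the Cauchy-Schwarz inequality, any $\varphi\in H^1_0(C_L)$ of mass $N=\int|\varphi|^2$ satisfies
\begin{equation}\label{eq:mass}
\cF_\mu(\varphi)\geq\frac{\eps N^2}{2(L+2r)^d}-\mu N.
\end{equation}
Hence $f$ is finite. It is concave, being a lower limit of concave functions, and we denote its negated one-sided derivatives by $\rho_\pm(\mu):=-f'_\pm(\mu)$.

\begin{definition}[Critical density]
Let $\rho_c\in[0,\infty]$ be the largest number such that $e(\rho)=a\rho^2/2$ for all $0<\rho<\rho_c$, and let $\mu_c:=a\rho_c$.
\end{definition}

Below, a fraction with vanishing denominator is read as $+\infty$.

\begin{theorem}[Fluid-solid phase transition]\label{thm:main}
Suppose that $d\geq1$ and that Assumption~\ref{ass:w} holds.

\smallskip\noindent
{\rm(i)} If $\widehat w\geq0$, then $\mu_c=+\infty$. Otherwise,
$$\mu_c\leq\min_{k\in\R^d}\frac{|k|^2\widehat w(0)}{2\widehat w_-(k)}<\infty.$$

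\smallskip\noindent
{\rm(ii)} In all cases $\mu_c>0$. To be explicit, let $\alpha:=\sqrt A\max(\eps^{-1/2},r)$ and
$$\mu_0:=\inf_{k\in\R^d}\frac{a|k|^2}{2^{\frac52}\Big((1+\alpha)|a-W(k)|-\eps\big(1-\frac{|k|^2r^2}6\big)_+^2\Big)_+}.$$
Then
\begin{equation}\label{eq:lower}
\mu_c\geq\min\left\{2\mu_0\,,\,\frac{(d+2)\,a}{2Ar^2}\right\}>0.
\end{equation}
When $w\geq0$, we also have
\begin{equation}\label{eq:lower_pos}
\mu_c\geq\inf_{k\in\R^d}\frac{a|k|^2}{(a-2W(k))_+}\geq2\mu_0.
\end{equation}

\smallskip\noindent
{\rm(iii)} The constant $u_{\rm cnst}$ is an infinite ground state if and only if $\mu\leq\mu_c$. If $u$ is any infinite ground state with $\mu<\mu_c$, then for almost every $\omega\in\bS^{d-1}$ there are $\theta_0\in\R$ and $s_n,r_n\to\infty$ such that
$$\lim_{n\to\infty}\big\|u-e^{i\theta_0}u_{\rm cnst}\big\|_{L^\infty(B(s_n\omega,r_n))}=0.$$

\smallskip\noindent
{\rm(iv)} If $u$ is an infinite ground state with $\mu>\mu_c$, and $\rho=\rho_-(\mu)$, then
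$$\liminf_{R\to\infty}\inf_{\tau\in\R^d}\Big(\max_{B(\tau,R)}|u|^2-\min_{B(\tau,R)}|u|^2\Big)^2\geq\frac{4\rho}{A}\,(a\rho-\mu)>0.$$
\end{theorem}

Parts (i), (iii) and (iv) contain the corresponding parts of~\cite[Thm.~2.15]{LN}, with an additional factor $4$ in (iv). The first bound in~\eqref{eq:lower_pos} is twice the one for $w\geq0$ in~\cite[Prop.~2.17]{LN}.

\begin{remark}[The cutoff in~\eqref{eq:lower}]\label{rmk:cutoff}
In~\cite{LN}, part (ii) is stated as $\mu_c\geq\mu_0$. The derivation in Section~5.2 there introduces, with $u=u_{\rm cnst}$ and $h$ an arbitrary perturbation, the function
$$g_2=\frac{h_+^2}{\sqrt{4\alpha^2u^2+h_+^2}},$$
and it relies on the estimate $|\nabla g_2|\leq|\nabla h_+|/(u\alpha)$. Since $\rd g_2/\rd h_+\to1$ as $h_+\to\infty$, this estimate is false unless $u\alpha\leq1$, which forces $\mu\leq a/(Ar^2)$. That argument therefore yields at most $\mu_c\geq\min\{\mu_0,a/(Ar^2)\}$, and~\eqref{eq:lower} is stronger.

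Theorem~\ref{thm:main} gives the printed bound $\mu_c\geq\mu_0$ when $w\geq0$, when $r=0$, and whenever $\mu_0\leq(d+2)a/(2Ar^2)$. We do not know whether it is true in the remaining case.
\end{remark}

\section{Thermodynamic properties of infinite ground states}

\subsection{Boundedness}

\begin{lemma}[Qualitative bounds]\label{lem:bounded}
Every infinite ground state is bounded and Lipschitz.
\end{lemma}

\begin{proof}
The integrals of $m:=|u|^2$ over unit balls are uniformly bounded, so $(1+|\cdot|^s)^{-1}*m$ is bounded. Both $w_-$ and $|w|\1_{|x|\geq\kappa}$ are at most $C(1+|x|^s)^{-1}$. Hence $V:=w*m$ is bounded from below and, as $u$ is admissible,
$$(1+m)\,\big(|w|*(1+m)\big)\in L^1_{\rm loc}.$$
It follows that $Vu\in L^1_{\rm loc}$, that $u+th$ is admissible for $h\in C_c^\infty(\R^d,\C)$, and that $\cF_\mu(u+th\,|\,u)$ is a polynomial in $t\in\R$. Its linear term must vanish, which is~\eqref{eq:GP} in the sense of distributions.

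Kato's inequality~\cite[Thm.~X.27]{RS} states that $\Delta|u|\geq\Re(\overline{\operatorname{sgn}u}\,\Delta u)$ when $u,\Delta u\in L^1_{\rm loc}$. Thus $\Delta|u|\geq(V-\mu)|u|\geq-\lambda^2|u|$ for some constant $\lambda$, and $|u(x)|e^{\lambda y}$ is subharmonic in $(x,y)\in\R^{d+1}$. The mean value inequality gives $|u(x)|\leq C\int_{B(x,1)}|u|$ almost everywhere, so $u$ is bounded. By~\eqref{eq:GP}, so is $\Delta u$. Finally, $u=Y*(u-\Delta u)$, where the kernel $Y$ of $(1-\Delta)^{-1}$ satisfies $\nabla Y\in L^1$. Hence $\nabla u$ is bounded.
\end{proof}

We can now work in $\cB:=L^\infty\cap H^1_{\rm unif}$, all of whose elements are admissible. Perturbations of a constant $c\geq0$ may also be taken bounded and non-negative. Indeed, if $v$ is admissible and equals $c$ outside a bounded set, then $|\nabla|v||\leq|\nabla v|$ and dominated convergence give
\begin{equation}\label{eq:truncate}
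\lim_{M\to\infty}\cF_\mu\big(\min(|v|,M)\,\big|\,c\big)\leq\cF_\mu(v\,|\,c).
\end{equation}

\subsection{Gluing and periodic trial states}
Let $\chi_Q:=\min(1,\operatorname{dist}(\cdot,Q^c))$.

\begin{lemma}[Gluing]\label{lem:glue}
For fixed $u,U\in\cB$ and $\mu\geq0$,
$$\cF_\mu\big(u+\chi_Q(U-u)\,\big|\,u\big)=\cF_{\mu,Q}(U)-\cF_{\mu,Q}(u)+o(|Q|).$$
In particular, $\cF_\mu(\chi_QU)=\cF_{\mu,Q}(U)+o(|Q|)$.
\end{lemma}

\begin{proof}
For $v=u+\chi_Q(U-u)$ we have
$$\cF_\mu(v\,|\,u)=\cF_{\mu,Q}(v)-\cF_{\mu,Q}(u)+D\big((|v|^2-|u|^2)\1_Q,|u|^2\1_{Q^c}\big).$$
The last term is $o(|Q|)$ by~\eqref{eq:boundary}. Inside $Q$, we have $v=U$ except in a layer covered by $O(L^{d-1})$ unit balls. Since $v$ is bounded in $L^\infty\cap H^1_{\rm unif}$ independently of $Q$, this gives $\cF_{\mu,Q}(v)=\cF_{\mu,Q}(U)+O(L^{d-1})$.
\end{proof}

Let $U\in\cB$ be periodic, and write $\langle\cdot\rangle$ for the mean over a period cell. By~\eqref{eq:boundary}, $\cF_{\mu,Q}(U)/|Q|$ converges to
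$$\bF_\mu(U):=\Big\langle|\nabla U|^2+\tfrac12|U|^2\,(w*|U|^2)-\mu|U|^2\Big\rangle.$$
If $\rho=\langle|U|^2\rangle>0$, then
\begin{equation}\label{eq:chain}
f(\mu)\leq e(\rho)-\mu\rho\leq\bF_\mu(U).
\end{equation}
The first inequality holds by definition. For the second, use the trial state $t_L\chi_{C_L}U$, with $t_L\to1$ chosen so that its mass is $\rho L^d$.

\begin{lemma}[Periodic repetition]\label{lem:periodic}
Let $c\geq0$, $h\in H^1_0(C_L)\cap L^\infty$ and $\ell\geq\kappa$. Put $P=L+\ell$, $g=|c+h|^2-c^2$ and $U=c+\sum_{j\in\Z^d}h(\cdot-Pj)$. Then
\begin{equation}\label{eq:periodic}
\bF_\mu(U)\leq\bF_\mu(c)+P^{-d}\Big(\cF_\mu(c+h\,|\,c)+C\ell^{-s}\|g\|_1^2\Big),
\end{equation}
where $C$ depends only on $w$ and $d$. Consequently, $f(\mu)$ is the infimum of $\bF_\mu$ over the periodic functions in $\cB$.
\end{lemma}

\begin{proof}
With $g_j=g(\cdot-Pj)$ we have $|U|^2=c^2+\sum_jg_j$. Expanding gives
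$$P^d\big(\bF_\mu(U)-\bF_\mu(c)\big)=\int|\nabla h|^2+(ac^2-\mu)\int g+\frac12D(g)+\frac12\sum_{j\neq0}D(g,g_j).$$
The first three terms add up to $\cF_\mu(c+h\,|\,c)$. The supports of $g$ and $g_j$ are at distance at least $\ell|j|_\infty$, so $|D(g,g_j)|\leq\kappa(\ell|j|_\infty)^{-s}\|g\|_1^2$. This is summable because $s>d$, and~\eqref{eq:periodic} follows.

By~\eqref{eq:truncate} there are bounded $h_L\in H^1_0(C_L)$ with $L^{-d}\cF_\mu(h_L)\to f(\mu)$ along a sequence $L\to\infty$. Their mass is $O(L^d)$ by~\eqref{eq:mass}. Apply~\eqref{eq:periodic} with $c=0$ and $\ell=L^\theta$, where $d/s<\theta<1$. Then $P/L\to1$ and $\ell^{-s}\|g\|_1^2=o(L^d)$, so the right side tends to $f(\mu)$. The reverse inequality is~\eqref{eq:chain}.
\end{proof}

\subsection{Bulk averages}
Let $u$ be an infinite ground state of chemical potential $\mu$, and let $Q_n$ be any cubes with $|Q_n|\to\infty$. By Lemma~\ref{lem:bounded} we can extract a subsequence along which
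\begin{equation}\label{eq:averages}
\frac1{|Q_n|}\int_{Q_n}|u|^2\to\bar\rho,\qquad\frac1{|Q_n|}\int_{Q_n}|\nabla u|^2\to K,\qquad\frac{D(|u|^2\1_{Q_n})}{|Q_n|}\to I.
\end{equation}

\begin{proposition}[Bulk averages]\label{prop:bulk}
Any such limits satisfy
$$K+\frac I2-\mu\bar\rho=f(\mu),\qquad K+I=\mu\bar\rho,\qquad\rho_-(\mu)\leq\bar\rho\leq\rho_+(\mu).$$
\end{proposition}

\begin{proof}
The trial states $\sqrt t\,\chi_{Q_n}u$ and Lemma~\ref{lem:glue} give
\begin{equation}\label{eq:two_param}
\boxed{f(\nu)\leq tK+\frac{t^2}2I-t\nu\bar\rho\qquad\text{for all }t,\nu>0.}
\end{equation}
Since $u$ is a ground state, Lemma~\ref{lem:glue} also gives $K+I/2-\mu\bar\rho\leq\bF_\mu(U)$ for every periodic $U\in\cB$. By Lemma~\ref{lem:periodic}, equality therefore holds in~\eqref{eq:two_param} at $(t,\nu)=(1,\mu)$. This is the first claim. The derivative in $t$ must vanish at that point, which is the second. For $t=1$, \eqref{eq:two_param} now reads $f(\nu)\leq f(\mu)-(\nu-\mu)\bar\rho$, and letting $\nu\to\mu^\pm$ gives the third.
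\end{proof}

\section{Phase transition}

\subsection{The critical density as a best constant}
Let $X$ be the set of bounded $v\geq0$ such that $v-1$ belongs to $H^1(\R^d)$ and has compact support. We denote the left side of~\eqref{eq:intro} by
$$J_\rho(v):=\int|\nabla v|^2+\frac\rho2D(v^2-1).$$

\begin{proposition}[Characterization of $\mu_c$]\label{prop:critical}
For $\mu=a\rho>0$, the following are equivalent:
\begin{itemize}
\item[(a)] $J_\rho\geq0$ on $X$;
\item[(b)] $u_{\rm cnst}=\sqrt\rho$ is an infinite ground state;
\item[(c)] $\mu\leq\mu_c$.
\end{itemize}
If they hold, then $f(\mu)=-\mu^2/(2a)$. If they fail, then $f(\mu)<-\mu^2/(2a)$.
\end{proposition}

\begin{proof}
We have $\cF_\mu(\sqrt\rho\,v\,|\,\sqrt\rho)=\rho J_\rho(v)$ for $v\in X$, so (a) and (b) are equivalent by~\eqref{eq:truncate}. Since $J_\rho(v)$ is affine in $\rho$ and non-negative at $\rho=0$, there is a $\rho_*\in[0,\infty]$ such that (a) holds if and only if $\rho\leq\rho_*$. Note also that $\bF_\mu(\sqrt\rho)=-\mu^2/(2a)$.

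If $\rho\leq\rho_*$, then Proposition~\ref{prop:bulk} applies to $u_{\rm cnst}$ and gives $f(\mu)=\bF_\mu(\sqrt\rho)$. There is thus equality in~\eqref{eq:chain} for $U=\sqrt\rho$, that is, $e(\rho)=a\rho^2/2$. Hence $\rho_c\geq\rho_*$.

If $\rho>\rho_*$, pick $v\in X$ with $J_\rho(v)<0$ and apply Lemma~\ref{lem:periodic} with $c=\sqrt\rho$ and $h=\sqrt\rho\,(v-1)$. For all large $\ell$ we obtain a periodic $U_\ell$ with $\bF_\mu(U_\ell)<-\mu^2/(2a)$. Its mean density $\rho_\ell=\rho+P^{-d}\int g$ tends to $\rho$ as $\ell\to\infty$. By~\eqref{eq:chain},
$$f(\mu)\leq e(\rho_\ell)-\mu\rho_\ell<-\frac{\mu^2}{2a}\leq\frac{a\rho_\ell^2}2-\mu\rho_\ell.$$
This proves the strict inequality for $f(\mu)$. It also shows that $\rho_c\leq\rho_\ell$, hence $\rho_c\leq\rho$. As $\rho>\rho_*$ was arbitrary, $\rho_c=\rho_*$.
\end{proof}

\subsection{Upper bound on $\mu_c$: Proof of (i)}
If $W\geq0$, then $J_\rho\geq0$ for every $\rho$, so $\mu_c=+\infty$. In general, let $0<\rho\leq\rho_c$. For real $h\in C_c^\infty$ and small $t$,
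$$0\leq J_\rho(1+th)=t^2\int\big(|k|^2+2\rho W(k)\big)|\widehat h(k)|^2\,\rd k+O(t^3).$$
The function $|k|^2+2\rho W(k)$ is even and continuous, so it must be non-negative. Hence $\rho_c\leq|k|^2/(2W_-(k))$ for all $k$. When $W_-\neq0$, the infimum of the right side is finite. It is attained because $W$ is continuous, bounded, and positive near $0$.\qed

\subsection{Lower bound on $\mu_c$: Proof of (ii)}\label{sec:lower}
The denominator in the definition of $\mu_0$ is bounded and vanishes near $k=0$, so $\mu_0>0$. Note that $\alpha^2\geq A/\eps\geq1$.

Given $v\in X$ and a height $M\geq1$, we write
$$\boxed{v^2-1=g+q^2-b,\qquad b:=(1-v^2)_+,\qquad q:=(v-M)_+.}$$
Thus $g=0$ where $v\leq1$, $g=v^2-1$ where $1\leq v\leq M$, and $g=2Mq+M^2-1$ where $v\geq M$. In particular,
\begin{equation}\label{eq:pointwise}
0\leq b\leq1,\qquad bg=0,\qquad g\geq2Mq\geq0.
\end{equation}
Moreover $|\nabla b|\leq2|\nabla v|\1_{v<1}$, $|\nabla g|\leq2M|\nabla v|\1_{v>1}$ and $|\nabla q|\leq|\nabla v|\1_{v>1}$.

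\subsubsection*{General case}
Let $\mu=a\rho$ be at most the minimum in~\eqref{eq:lower}. By Proposition~\ref{prop:critical}, we have to show that $J_\rho(v)\geq0$. We take $M=\alpha$, so that
\begin{equation}\label{eq:kinetic}
\int|\nabla v|^2\geq\frac14\|\nabla b\|_2^2+\frac1{8\alpha^2}\|\nabla g\|_2^2+\frac12\|\nabla q\|_2^2.
\end{equation}
By~\eqref{eq:stable} and~\eqref{eq:pointwise},
\begin{align}
D(v^2-1)&=D(b)+D(g+q^2)-2D(b,g)-2D(b,q^2)\nonumber\\
&\geq\eps\|\delta_r*b\|_2^2+\eps\|\delta_r*g\|_2^2-2\int|a-W|\,|\widehat b|\,|\widehat g|-2A\|q\|_2^2.\label{eq:interaction}
\end{align}
Here we used $\int bg=0$ to replace $W$ by $W-a$ in $D(b,g)$.

Let $\sigma(k):=\int\cos(k\cdot x)\,\delta_r(x)\,\rd x$. From $\cos t\geq1-t^2/2$ we get
$$0\leq1-\sigma(k)\leq\frac{|k|^2r^2}{2(d+2)}\leq\frac{|k|^2r^2}6.$$
In particular $1\leq\sigma^2+|k|^2r^2/(d+2)$. Since $0\leq q\leq g/(2\alpha)$, $A\leq\eps\alpha^2$ and $\rho Ar^2\leq(d+2)/2$, this gives
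\begin{equation}\label{eq:peaks}
\rho A\|q\|_2^2\leq\rho A\|\delta_r*q\|_2^2+\frac{\rho Ar^2}{d+2}\|\nabla q\|_2^2\leq\frac{\rho\eps}4\|\delta_r*g\|_2^2+\frac12\|\nabla q\|_2^2.
\end{equation}
We combine~\eqref{eq:kinetic}--\eqref{eq:peaks} and use $x^2+y^2\geq2xy$ twice:
\begin{align*}
J_\rho(v)&\geq\int\bigg\{|k|^2\bigg(\frac{|\widehat b|^2}4+\frac{|\widehat g|^2}{8\alpha^2}\bigg)+\rho\eps\sigma^2\bigg(\frac{|\widehat b|^2}2+\frac{|\widehat g|^2}4\bigg)-\rho|a-W|\,|\widehat b|\,|\widehat g|\bigg\}\,\rd k\\
&\geq\rho\int\bigg(\frac{|k|^2}{2^{3/2}\alpha\rho}+\frac{\eps\sigma^2}{\sqrt2}-|a-W|\bigg)|\widehat b|\,|\widehat g|\,\rd k.
\end{align*}
The condition $\mu\leq2\mu_0$ implies
$$(1+\alpha)|a-W(k)|\leq\frac{|k|^2}{2^{3/2}\rho}+\eps\sigma(k)^2\qquad\text{for all }k.$$
As $1+\alpha\geq\max(\alpha,\sqrt2)$, the last integrand is non-negative. This proves~\eqref{eq:lower}.

\subsubsection*{Non-negative potentials}
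Now take $M=1$, so that $g=2q$, and let $p:=g-b$. Then $|\nabla p|\leq2|\nabla v|$ and $\|q\|_2^2\leq\|p\|_2^2/4$. When $w\geq0$ we can drop the terms $D(g,q^2)$ and $D(q^2)$, and we find
$$D(v^2-1)=D(p+q^2)\geq D(p)-2D(b,q^2)\geq D(p)-\frac a2\|p\|_2^2.$$
Hence
$$J_\rho(v)\geq\frac14\int\big(|k|^2-\rho(a-2W)\big)|\widehat p|^2\,\rd k,$$
which gives the first inequality in~\eqref{eq:lower_pos}. The second one follows from
$a-2W=2(a-W)-a\leq(1+\alpha)|a-W|-\eps$.\qed

\subsection{Fluid and solid phases: Proof of (iii) and (iv)}\label{sec:end}

\subsubsection*{Proof of \textup{(iii)}}
The first assertion is part of Proposition~\ref{prop:critical}. Let $u$ be an infinite ground state with $\mu<\mu_c$. Then $f(\nu)=-\nu^2/(2a)$ for $\nu$ near $\mu$, so Proposition~\ref{prop:bulk} gives $\bar\rho=\mu/a$ and $K=2f(\mu)+\mu\bar\rho=0$. Since the cubes in~\eqref{eq:averages} were arbitrary,
\begin{equation}\label{eq:fluid}
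\int_Q|\nabla u|^2=o(|Q|),\qquad\int_Q|u|^2=\frac\mu a\,|Q|+o(|Q|),
\end{equation}
uniformly in the position of $Q$.

For each integer $n\geq1$ let $G_n(x):=\int_{B(x,n)}|\nabla u|^2$. In polar coordinates,
$$\int_{\bS^{d-1}}\inf_{t\geq R}G_n(t\omega)\,\rd\omega\leq\frac1{R^d}\int_{B_{2R}}G_n\leq\frac{|B_n|}{R^d}\int_{B_{2R+n}}|\nabla u|^2\underset{R\to\infty}{\longrightarrow}0.$$
The left side is non-decreasing in $R$, so it vanishes for every $R$. For almost every $\omega$ we can therefore choose $s_n\geq n$ with $G_n(s_n\omega)\leq1/n$ for all $n$.

By Lemma~\ref{lem:bounded} and Ascoli's theorem, a subsequence of $u(\cdot+s_n\omega)$ converges locally uniformly. Its gradient tends to $0$ in $L^2_{\rm loc}$, so the limit is a constant $c$. The second estimate in~\eqref{eq:fluid} is uniform in the position of $Q$, so it passes to the limit and gives $|c|^2=\mu/a$. Thus $c=e^{i\theta_0}u_{\rm cnst}$, and it remains to let $r_n\to\infty$ slowly enough.\qed

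\subsubsection*{Proof of \textup{(iv)}}
Let $\mu>\mu_c$. For any $\varphi$, the quantity
$$\nu^{-2}\cF_\nu(\sqrt\nu\,\varphi)=\nu^{-1}\int|\nabla\varphi|^2+\frac12D(|\varphi|^2)-\int|\varphi|^2$$
is non-increasing in $\nu$. So is $f(\nu)/\nu^2$, and taking its left derivative at $\mu$ gives $f'_-(\mu)\leq2f(\mu)/\mu$. By Proposition~\ref{prop:critical},
\begin{equation}\label{eq:denser}
\rho=\rho_-(\mu)\geq-\frac{2f(\mu)}\mu>\frac\mu a.
\end{equation}

Choose balls with radii tending to infinity, along which $(\max|u|^2-\min|u|^2)^2$ converges to the lower limit $S$ in (iv). Let $Q_n$ be the inscribed cubes, extract a subsequence as in~\eqref{eq:averages}, and let $\rho_n$ be the mean of $|u|^2$ over $Q_n$. The variance of a function is at most a quarter of its squared oscillation, and $D(g)\geq-A\|g\|_2^2$. Expanding $D$ and using~\eqref{eq:boundary}, we obtain
$$\frac{AS}4\geq-\lim_{n\to\infty}\frac{D\big((|u|^2-\rho_n)\1_{Q_n}\big)}{|Q_n|}=a\bar\rho^2-I.$$
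Proposition~\ref{prop:bulk} gives $I\leq\mu\bar\rho$ and $\bar\rho\geq\rho$. Together with~\eqref{eq:denser}, this yields
$$\frac{AS}4\geq\bar\rho\,(a\bar\rho-\mu)\geq\rho\,(a\rho-\mu)>0,$$
and Theorem~\ref{thm:main} is proved.\qed

\begin{thebibliography}{99}

\bibitem{ABJ}
{\sc A.~Aftalion, X.~Blanc, and R.~L. Jerrard}, {\em Mathematical issues in the modelling of supersolids}, Nonlinearity, 22 (2009), p.~1589.

\bibitem{CP}
{\sc L.~Chayes and V.~Panferov}, {\em The McKean-Vlasov equation in finite volume}, J. Stat. Phys., 138 (2010), pp.~351--380.

\bibitem{Fisher}
{\sc M.~E. Fisher}, {\em The free energy of a macroscopic system}, Arch. Rational Mech. Anal., 17 (1964), pp.~377--410.

\bibitem{GP}
{\sc D.~J. Gates and O.~Penrose}, {\em The van der Waals limit for classical systems. III. Deviation from the van der Waals-Maxwell theory}, Comm. Math. Phys., 17 (1970), pp.~194--209.

\bibitem{Gross}
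{\sc E.~P. Gross}, {\em Unified theory of interacting bosons}, Phys. Rev., 106 (1957), pp.~161--162.

\bibitem{KN}
{\sc D.~A. Kirzhnits and Y.~A. Nepomnyashchii}, {\em Coherent crystallization of quantum liquid}, Sov. Phys. JETP, 32 (1971), p.~1191.

\bibitem{Lewin}
{\sc M.~Lewin}, {\em Mean-field limit of Bose systems: rigorous results}, in Proceedings of the International Congress of Mathematical Physics, Santiago de Chile, 2015. arXiv:1510.04407.

\bibitem{LN}
{\sc M.~Lewin and P.~T. Nam}, {\em Positive-density ground states of the Gross-Pitaevskii equation}, Probab. Math. Phys., 6 (2025), pp.~647--731. Numbering and formulas are quoted from arXiv:2310.03495.

\bibitem{RS}
{\sc M.~Reed and B.~Simon}, {\em Methods of Modern Mathematical Physics. II. Fourier analysis, self-adjointness}, Academic Press, New York, 1975.

\bibitem{Ruelle70}
{\sc D.~Ruelle}, {\em Superstable interactions in classical statistical mechanics}, Comm. Math. Phys., 18 (1970), pp.~127--159.

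\bibitem{Ruelle}
{\sc D.~Ruelle}, {\em Statistical mechanics. Rigorous results}, World Scientific and Imperial College Press, 1999.

\end{thebibliography}

\end{document}
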